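\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{A short proof that the $q$-ary Golay complementary arrays of size $\bm{2}^{(m)}$ are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard $q$-ary Golay complementary sequences of length $2^m$ come from Golay complementary array pairs (GAPs) of size $2\times2\times\cdots\times2$, written $\bm{2}^{(m)}$. By factoring multivariate polynomials, Xue and Wang showed that every $q$-ary GAP of this size is itself standard. We give a short proof that needs no factorization. Its main ingredient is that $\C^2$ does not contain three nonzero, pairwise orthogonal vectors.
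\end{abstract}

\section{Introduction}

Two sequences form a \emph{Golay complementary pair} (GCP) if their aperiodic auto-correlations cancel at every nonzero shift. Binary GCPs go back to Golay \cite{Golay51,Golay61}. In 1999, Davis and Jedwab \cite{DJ} described a family of $q$-ary GCPs of length $2^m$ by generalized Boolean functions when $q$ is a power of $2$, and Paterson \cite{Paterson} extended the description to all even $q$. The functions are
\begin{equation}\label{eq:standard}
\left\{
\begin{aligned}
f(\bm{x})&=\frac q2\sum_{i=1}^{m-1}x_{\pi(i)}x_{\pi(i+1)}+\sum_{j=1}^{m}c_jx_j+c_0,\\
g(\bm{x})&=f(\bm{x})+\frac q2x_{\pi(1)}+c',
\end{aligned}
\right.
\end{equation}
where $\bm{x}=(x_1,\dots,x_m)\in\{0,1\}^m$, $\pi$ is a permutation of $\{1,\dots,m\}$, and $c_0,\dots,c_m,c'\in\Z_q$. Listing their values in the order of $\sum_j2^{j-1}x_j$ gives the \emph{standard} GCPs. These are not all the GCPs of length $2^m$: Li and Chu \cite{LC} found other quaternary pairs of length $16$.

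The same functions can be read as arrays \cite{JP,FJP}. Let $q\ge2$, $m\ge1$ and $\zeta=e^{2\pi\sqrt{-1}/q}$. A \emph{$q$-ary array of size $\bm{2}^{(m)}$} is a function $f:\{0,1\}^m\to\Z_q$. For $\bm{\tau}\in\{-1,0,1\}^m$, its \emph{aperiodic auto-correlation} is
\[
C_f(\bm{\tau})=\sum_{\bm{x}}\zeta^{f(\bm{x}+\bm{\tau})-f(\bm{x})},
\]
summed over those $\bm{x}\in\{0,1\}^m$ for which $\bm{x}+\bm{\tau}\in\{0,1\}^m$. We call $(f,g)$ a \emph{Golay complementary array pair} (GAP) if
\[
C_f(\bm{\tau})+C_g(\bm{\tau})=0\quad\text{for every }\bm{\tau}\ne\bm{0}.
\]
Fiedler, Jedwab and Parker \cite{FJP} showed that the pairs \eqref{eq:standard} are GAPs. These GAPs are also called \emph{standard}.

In the converse direction, Chai, Wang and Xue \cite{CWX} obtained spectral restrictions on binary and quaternary GAPs of size $\bm{2}^{(m)}$. In 2022, Xue and Wang \cite{XW} proved that all $q$-ary GAPs of this size are standard; theirs is the only earlier proof we know. They cut the arrays along an arbitrary coordinate, which may lie in the middle of the path $\pi(1),\dots,\pi(m)$. They then take a greatest common divisor in $\C[z_1,\dots,z_m]$, show that the resulting factors are generating functions of $q$-ary arrays, prove that these arrays form two smaller GAPs, and join the two paths by a computation with reversed arrays.

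We keep their generating functions and their induction on $m$, but we locate the end $\pi(1)$ of the path before cutting. The key observation is that, at each vertex of the cube $\{0,1\}^m$, the difference $g-f$ changes in at most one direction. It follows that $g-f$ depends on a single coordinate, and removing that coordinate leaves one smaller GAP. No divisibility argument or joining of paths is needed.

Some ingredients have earlier sources. Two-variable polynomial matrices that are unitary on the torus were studied by Liu and Vaidyanathan \cite{LV} and by N\'emeth et al.\ \cite{NKKMG}. The latter prove a factorization theorem when one variable has degree at most one, and derive an either-or condition on the corner coefficients of a factorable matrix. Lemma~\ref{lem:two} below is a small case of that theory, for which we give a direct proof. The walk on the cube in Lemma~\ref{lem:end} is the folklore argument that a function of sensitivity one depends on one variable. The inductive step runs the classical recursion of Golay \cite{Golay61} and Budi\v{s}in \cite{Budisin} backwards. None of these results is assumed in what follows.

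The statement to be proved is the following.

\begin{theorem}[Xue and Wang \cite{XW}]\label{thm:main}
If $(f,g)$ is a $q$-ary GAP of size $\bm{2}^{(m)}$, then $q$ is even and $(f,g)$ has the form \eqref{eq:standard}.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary}

Let $\T$ be the unit circle in $\C$. The coefficients of a Laurent polynomial in $n$ variables are its Fourier coefficients on $\T^n$, so they are determined by its values there.

The \emph{generating function} of $f$ is $F(\bm{z})=\sum_{\bm{x}}\zeta^{f(\bm{x})}\bm{z}^{\bm{x}}$, where $\bm{z}^{\bm{x}}=z_1^{x_1}\cdots z_m^{x_m}$. Define $G$ from $g$ in the same way. On $\T^m$ we have $|F(\bm{z})|^2=\sum_{\bm{\tau}}C_f(\bm{\tau})\bm{z}^{\bm{\tau}}$, which gives the usual criterion.

\begin{property}\label{pr:flat}
The pair $(f,g)$ is a GAP if and only if $|F|^2+|G|^2$ is constant on $\T^m$.
\end{property}

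We give $\C^2$ its standard Hermitian inner product and norm. In the first lemma the vectors are arbitrary and may be zero.

\begin{lemma}\label{lem:two}
Let $a,b,c,d\in\C^2$. If $N(s,t)=\|a+bs+ct+dst\|^2$ is constant on $\T^2$, then $\det(a,b)\det(a,c)=0$.
\end{lemma}

\begin{proof}
The coefficient of $st$ in $N$ is $\langle d,a\rangle$, so $a\perp d$. Applying a matrix in $SU(2)$ to all four vectors changes neither $N$ nor the determinants. We may therefore assume that $a=(a_1,0)$ and $d=(0,d_2)$. Write $b=(b_1,b_2)$ and $c=(c_1,c_2)$. On $\T^2$,
\begin{align*}
N&=|a_1+b_1s+c_1t|^2+|b_2s+c_2t+d_2st|^2\\
 &=|a_1+b_1s+c_1t|^2+|\bar d_2+\bar c_2s+\bar b_2t|^2,
\end{align*}
where we conjugated the second expression and multiplied it by $st$. Thus $N=\|u_0+u_1s+u_2t\|^2$ with
\[
u_0=(a_1,\bar d_2),\qquad u_1=(b_1,\bar c_2),\qquad u_2=(c_1,\bar b_2).
\]
The coefficients of $s$, $t$ and $st^{-1}$ in $N$ vanish, so $u_0,u_1,u_2$ are pairwise orthogonal. They lie in $\C^2$, so one of them is zero. Hence $\det(a,b)\det(a,c)=a_1^2b_2c_2=0$.
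\end{proof}

From now on, $(f,g)$ is a GAP of size $\bm{2}^{(m)}$ and $h=g-f$. Let $\bm{e}_j$ be the $j$th unit vector and let $\oplus$ denote addition modulo $2$.

\begin{lemma}\label{lem:one}
For each $\bm{x}\in\{0,1\}^m$, at most one index $j$ satisfies $h(\bm{x}\oplus\bm{e}_j)\ne h(\bm{x})$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Put
\[
v(\bm{x})=\bigl(\zeta^{f(\bm{x})},\zeta^{g(\bm{x})}\bigr),\qquad
V(\bm{z})=\sum_{\bm{x}}v(\bm{x})\bm{z}^{\bm{x}}=\bigl(F(\bm{z}),G(\bm{z})\bigr).
\]
Then $\det(v(\bm{x}),v(\bm{y}))=0$ exactly when $h(\bm{x})=h(\bm{y})$, and $\|V\|$ is constant on $\T^m$ by Property~\ref{pr:flat}.

Permuting the coordinates keeps $\|V\|$ constant. So does the substitution $x_j\mapsto1-x_j$ in both arrays, since it turns $V$ into $z_jV(\dots,z_j^{-1},\dots)$. It is therefore enough to prove that $h(\bm{e}_1)=h(\bm{0})$ or $h(\bm{e}_2)=h(\bm{0})$.

Write
\[
V=V_{00}+V_{10}z_1+V_{01}z_2+V_{11}z_1z_2,
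\]
where the $V_{ij}$ are $\C^2$-valued polynomials in $z_3,\dots,z_m$. By Lemma~\ref{lem:two}, the polynomial $\det(V_{00},V_{10})\det(V_{00},V_{01})$ vanishes at every point of $\T^{m-2}$, so all its coefficients are zero. In particular, its constant term is
\[
\det\bigl(v(\bm{0}),v(\bm{e}_1)\bigr)\det\bigl(v(\bm{0}),v(\bm{e}_2)\bigr)=0,
\]
as required.
\end{proof}

\begin{lemma}\label{lem:end}
The integer $q$ is even, and $g=f+\frac q2x_k+c'$ for some index $k$ and some $c'\in\Z_q$.
\end{lemma}

\begin{proof}
At the shift $\bm{1}=(1,\dots,1)$, the GAP condition reads $\zeta^{f(\bm{1})-f(\bm{0})}+\zeta^{g(\bm{1})-g(\bm{0})}=0$. So $q$ is even and
\begin{equation}\label{eq:antipode}
h(\bm{1})=h(\bm{0})+\frac q2.
\end{equation}
In particular, $h$ takes different values at the ends of some edge $\{\bm{x},\bm{x}\oplus\bm{e}_k\}$ of the cube. For $j\ne k$, Lemma~\ref{lem:one} applied at both ends gives
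\[
h(\bm{x}\oplus\bm{e}_j)=h(\bm{x}),\qquad
h(\bm{x}\oplus\bm{e}_k\oplus\bm{e}_j)=h(\bm{x}\oplus\bm{e}_k).
\]
The translate of the edge by $\bm{e}_j$ thus carries the same two values, and the argument applies to it in turn. Repeated translations reach every edge in direction $k$, so $h$ depends only on $x_k$. By \eqref{eq:antipode}, $h=\frac q2x_k+h(\bm{0})$.
\end{proof}

\subsection{The Proof}

We argue by induction on $m$. Take $k$ and $c'$ from Lemma~\ref{lem:end} and set $\pi(1)=k$. The second line of \eqref{eq:standard} then holds, and it remains to determine $f$.

\medskip\noindent
Basic Step: If $m=1$, every function on $\{0,1\}$ has the form $c_1x_1+c_0$.

\medskip\noindent
Inductive Step: Let $m\ge2$, and assume the theorem for size $\bm{2}^{(m-1)}$. Let $f_0$ and $f_1$ be the restrictions of $f$ to $x_k=0$ and $x_k=1$, with generating functions $F_0$ and $F_1$.

\begin{proposition}\label{prop:slices}
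The pair $(f_0,f_1)$ is a GAP of size $\bm{2}^{(m-1)}$.
\end{proposition}

\begin{proof}
We have $F=F_0+z_kF_1$ and, by Lemma~\ref{lem:end}, $G=\zeta^{c'}(F_0-z_kF_1)$. Hence $|F|^2+|G|^2=2\bigl(|F_0|^2+|F_1|^2\bigr)$ on $\T^m$, and Property~\ref{pr:flat} applies.
\end{proof}

By the induction hypothesis, there are an ordering $\pi(2),\dots,\pi(m)$ of the indices other than $k$ and constants $c_0,\dots,c_m\in\Z_q$ such that
\[
f_0=\frac q2\sum_{i=2}^{m-1}x_{\pi(i)}x_{\pi(i+1)}+\sum_{j\ne k}c_jx_j+c_0,\qquad
f_1=f_0+\frac q2x_{\pi(2)}+c_k.
\]
Therefore
\[
f=f_0+x_k(f_1-f_0)=\frac q2\sum_{i=1}^{m-1}x_{\pi(i)}x_{\pi(i+1)}+\sum_{j=1}^{m}c_jx_j+c_0.
\]
This is the first line of \eqref{eq:standard}, and Theorem~\ref{thm:main} is proved. \hfill$\square$

\section*{Declarations}
\begin{itemize}
\item \textbf{Availability of data and materials} The proof uses no data and no computer calculation.
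\end{itemize}

\end{document}
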